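\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}[lem]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{terminology}[lem]{Terminology}
\numberwithin{equation}{section}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\tr}{tr}

\title[Tangencies leading to blenders and robust cycles]{Homoclinic tangencies leading to blenders and to robust cycles of arbitrary coindex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $C^r$ diffeomorphisms, $1\leqslant r\leqslant\infty$, having a saddle with a homoclinic tangency. Barrientos, D\'iaz, and P\'erez approximated them by diffeomorphisms with $C^1$ robust heterodimensional cycles, assuming that the saddle is related to a blender. We show that the blender can be created. For the largest coindex it suffices that two homoclinic points lie on one strong stable leaf, and for the smaller coindices no geometric hypothesis is needed. This determines the indices that can be robustly connected to the saddle near a generic tangency. When nonreal multipliers of several ranks are present, the coindex can be arbitrarily large. In that setting strong connections, blenders, cycles, and robust cycles are equivalent up to $C^r$ perturbation.
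\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture of Palis \cite{Pal}, two bifurcations should account for the failure of hyperbolicity. The first is the \emph{homoclinic tangency}, a nontransverse intersection of the invariant manifolds of a saddle. The second is the \emph{heterodimensional cycle}, formed by two transitive hyperbolic sets with different $u$-indices (unstable dimensions) such that the unstable set of each meets the stable set of the other. The difference of the $u$-indices is the \emph{coindex}. The cycle is \emph{$C^1$ robust} if the continuations of the two sets form a cycle for all $C^1$ nearby diffeomorphisms. Bonatti \cite{Bon} has put robust cycles at the centre of this programme. We address the following sharpened form of \cite[Question 2(a)]{BDP}.

\begin{question}
Which $u$-indices can be joined by a robust cycle to a saddle with a homoclinic tangency, after a $C^r$ small perturbation?
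\end{question}

Unfolding a tangency produces saddles of several indices \cite{GST}, but these need not be connected to the initial saddle, because the dynamics may be confined to a normally hyperbolic submanifold \cite{Tur}. Barrientos, D\'iaz, and P\'erez \cite{BDP} obtained robust cycles of coindices one and two by assuming that a blender of the corresponding central dimension is already present. Li, Li, Shinohara, and Turaev \cite{LLST} dispensed with the blender in coindex one, when a leading multiplier is nonreal and the dynamics is not sectionally dissipative. They rely on the stabilisation of cycles of coindex one \cite{BD08,LT24}. Earlier, Li and Turaev \cite{LT20} had obtained cycles of coindex one from two symmetric tangencies lying on one strong stable leaf. In coindex two, a class of partially hyperbolic cycles is shown in \cite{BDKLP} to yield robust cycles after $C^1$ perturbations. That paper leaves higher regularity open, and asks whether simple cycles can generate blenders of central dimension at least two.

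Here we create blenders of any central dimension by $C^r$ perturbations, starting from finitely many periodic, homoclinic, and heteroclinic orbits.

\subsection{Robust cycles arising from tangencies of simple saddles}

Let $M$ be a closed manifold of dimension $d=m+n\geqslant3$, let $f\in\mathrm{Diff}^r(M)$ with $1\leqslant r\leqslant\infty$, and let $P$ be a saddle of $u$-index $n$. The invariant manifolds of a saddle are those of its orbit. Two saddles are \emph{(homoclinically) related} if their invariant manifolds meet cyclically and transversely; each saddle is related to itself. We order the multipliers of a saddle so that $|\mu_1|\leqslant\dots\leqslant|\mu_d|$, and say that it has a \emph{gap at $k$} if $|\mu_k|<|\mu_{k+1}|$.

Write $\lambda=|\mu_m(P)|$ and $\gamma=|\mu_{m+1}(P)|$, and let $m_s$ and $n_u$ be the numbers of multipliers of $P$ with these moduli. As in \cite{BDP}, $P$ is \emph{simple of type $(m_s,n_u)$} if each of the two groups is a single real number or a nonreal conjugate pair.

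\begin{defi}
Let $1\leqslant i<m$. The saddle $P$ has a \emph{strong stable connection of codimension $i$} if some saddle $S$ related to $P$ has a gap at $m-i$, and one leaf of the $(m-i)$-dimensional strong stable foliation of $W^s(S)$ contains two different points of $W^u(S)$.
\end{defi}

For instance, this holds if the strong stable manifold of $P$ contains a homoclinic point. Blenders are recalled in Section~\ref{s.blenders}.

\begin{mainthm}\label{t.A}
Suppose that $P$ is simple of type $(m_s,n_u)$ and has a homoclinic tangency. Put
$$
I^+=\{1\leqslant i\leqslant m_s:\lambda^i\gamma^{n_u}\geqslant1\},\qquad
I^-=\{1\leqslant j\leqslant n_u:\lambda^{m_s}\gamma^{j}<1\}.
$$
Delete $m_s$ from $I^+$, unless $P$ has a strong stable connection of codimension $m_s$ or is related to a $cs$-blender of central dimension $m_s$. Delete $n_u$ from $I^-$, unless the analogous condition holds for $f^{-1}$.

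Then there is $g$ arbitrarily $C^r$ close to $f$ that has, simultaneously for all the indices $n+i$ with $i\in I^+$ and $n-j$ with $j\in I^-$, a $C^1$ robust cycle between a basic set containing $P_g$ and a saddle of that $u$-index. Moreover, $P_g$ has a homoclinic tangency and is related to a $cs$-blender of central dimension $i$ for each $i\in I^+$.
\end{mainthm}

Applied to $f$ and $f^{-1}$, this contains the two main theorems of \cite{BDP}. The blender is replaced by a connection, and the double blender required there for $n\geqslant2$ is no longer needed. The theorem also goes beyond \cite{LLST} in coindex one. For example, if $P$ has type $(2,2)$ and $\lambda\gamma<1\leqslant\lambda\gamma^2$, then \cite{LLST} gives the index $n-1$, while Theorem~\ref{t.A} gives both $n-1$ and $n+1$ with no further hypothesis.

\subsection{Robust cycles of arbitrary coindex}

Theorem~\ref{t.A} follows from a statement in which $P$ need not be simple. Call $k$ a \emph{rotating rank} if some saddle related to $P$ has a nonreal conjugate pair $\mu_k,\mu_{k+1}$ and no other multiplier of that modulus. An integer $1\leqslant i<m$ is \emph{admissible} if there is $1\leqslant\nu\leqslant n$ such that
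\begin{itemize}
\item[(R)] every $k\neq m$ with $m-i<k<m+\nu$ is a rotating rank, and
\item[(J)] some saddle related to $P$ satisfies $|\mu_{m-i+1}\cdots\mu_{m+\nu}|>1$.
\end{itemize}
These conditions are $C^1$ open. For $i=\nu=1$, condition (R) is empty.

\begin{mainthm}\label{t.B}
Let $i$ be admissible. Consider the following properties of a diffeomorphism $g$ near $f$:
\begin{enumerate}
\item[(a)] $P_g$ has a strong stable connection of codimension $i$;
\item[(b)] $P_g$ is related to a $cs$-blender of central dimension $i$;
\item[(c)] a basic set containing $P_g$ has a $C^1$ robust cycle with a saddle of $u$-index $n+i$;
\item[(d)] $P_g$ has a cycle with a saddle of $u$-index $n+i$.
\end{enumerate}
If $f$ is a $C^r$ limit of diffeomorphisms $g$ such that $P_g$ has a homoclinic tangency and one of these properties holds, then the same is true for each of the other three. This is always the case if $P$ has a homoclinic tangency and $m-i$ is also a rotating rank.
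\end{mainthm}

Thus, in the presence of a tangency, the connection is necessary as well as sufficient, and every cycle of admissible coindex leads to a robust cycle of that coindex. The last assertion gives robust cycles of arbitrarily large coindex from a single tangency and open conditions on multipliers.

\subsection{Optimality}

Let $P$ be simple, and let $\Theta$ be the union of its orbit with finitely many homoclinic orbits. For generic derivatives along these orbits, tangent or not, there is a dominated splitting
\begin{equation}\label{e.split}
T_\Theta M=E^{ss}\oplus E^c\oplus E^{uu},\qquad \dim E^{ss}=m-m_s,\quad \dim E^{uu}=n-n_u.
\end{equation}

\begin{mainthm}\label{t.C}
Assume \eqref{e.split} and let $i\geqslant 1$. Suppose that $i>m_s$, or that $\lambda^i\gamma^{n_u}<1$, or that $i=m_s$ and no two points of $\Theta$ lie on one strong stable leaf. Then there is a neighbourhood $U$ of $\Theta$ such that no diffeomorphism $C^1$ close to $f$ has a cycle contained in $U$ between hyperbolic sets of $u$-indices $n$ and $n+i$.
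\end{mainthm}

The proof of Theorem~\ref{t.A} only uses orbits in a prescribed neighbourhood of those in its hypotheses. So, when $\Theta$ contains a tangency, Theorems~\ref{t.A} and~\ref{t.C} answer the question near $\Theta$. Theorem~\ref{t.C} is essentially a consequence of \cite{Tur,BC}.

We do not prove that a strong connection can be created whenever the whole homoclinic class fails to lie in a normally hyperbolic submanifold; a related closing problem is raised in \cite{BC}. Also, unlike \cite{LLST}, we do not treat analytic maps or prescribed finite-parameter families.

\subsection*{Strategy and organisation}
We use the tangency repeatedly, each time moving a small amount of expansion into the stable directions. Small steps keep the invariant manifolds large, so the new saddles remain related to $P$. Once $i$ stable exponents are weak, one more step gives a periodic point with $i$ neutral directions and large strong manifolds. The connection turns this point into a blender.

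Several ideas are borrowed. Raising the graph of partial sums of Lyapunov exponents comes from \cite{BB}. It is done inside homoclinic classes in \cite{BCDG}, in the $C^1$ topology, and a $C^r$ version of \cite{BB} is announced in \cite{Gou}. The use of a small rotation over a long time appears in \cite{BV,BDP}. The passage from a neutral point with a strong homoclinic intersection to a blender is due to \cite{BD08} in central dimension one. The covering criterion for blenders comes from \cite{NP,BKR}.

Section~\ref{s.blenders} recalls blenders, and Section~\ref{s.links} sets up the perturbations. Section~\ref{s.double} duplicates the tangency. Section~\ref{s.single} treats single round saddles, and Section~\ref{s.conn} treats strong connections. New indices appear in Section~\ref{s.index} and the blender in Section~\ref{s.creation}. The theorems are proved in Section~\ref{s.proofs}.

\section{Blenders}\label{s.blenders}

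Blenders were introduced in \cite{BD96}. We keep from \cite[Definition 2.1]{BDP} only the properties that we use, so every blender in that sense is one in ours.

\begin{defi}
Let $\Gamma$ be a basic set with a dominated splitting $E^{ss}\oplus E^c\oplus E^u$ into nontrivial bundles, where $E^{ss}\oplus E^c$ is the stable bundle. A compact disk $D$ of dimension $\dim E^{ss}$ is \emph{in the superposition region} if every disk $C^1$ close to $D$ meets $W^u(\Gamma_g)$ for every $g$ that is $C^1$ close to $f$. The set $\Gamma$ is a \emph{$cs$-blender of central dimension $\dim E^c$} if the strong stable manifold of some saddle $Q^*\in\Gamma$ contains such a disk. A saddle is \emph{related} to $\Gamma$ if it is related to $Q^*$.
\end{defi}

Being in the superposition region is a $C^1$ open condition on $(f,D)$, and it passes to the iterates of $D$. Recall also that a basic set and a saddle related to it lie in a common basic set.

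\section{Links between saddles}\label{s.links}

\begin{terminology}
A \emph{perturbation} is always arbitrarily small. In particular, it preserves the finitely many homoclinic relations, rotating ranks, blenders, and robust cycles obtained before it. We write $A\asymp B$ if $|A/B|$ is bounded away from $0$ and $\infty$.
\end{terminology}

\begin{lem}\label{l.restore}
Consider finitely many nonperiodic orbits lying in intersections of invariant or strong invariant manifolds of periodic points. Some of them may be tangencies, and two of them may form a strong stable connection. Any diffeomorphism $C^r$ close to $f$ for which these manifolds have continuations recovers all these properties after a $C^r$ small modification, made by a $C^\infty$ map supported away from the periodic orbits.
\end{lem}

\begin{proof}
Compact pieces of the manifolds, and of the strong stable leaves, vary continuously in the $C^1$ topology. On each orbit choose a point and a fixed small ball around it that avoids the rest of these orbits. The required position and tangent space are restored there by an affine map close to the identity, cut off in the ball.
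\end{proof}

Hence we may take $f$ of class $C^\infty$. From now on perturbations are $C^\infty$ small, except where indicated in Section~\ref{s.creation}.

A saddle is \emph{linear} if its multipliers are simple, only conjugate ones share a modulus, and its first return map is a linear map $L$ in some $C^\infty$ chart $W$. By Sternberg's theorem \cite{Ste}, any saddle becomes linear after a perturbation supported near its orbit. We take $L$ block diagonal with increasing moduli, each block being a scalar or a scalar times a rotation. We take $W$ to be a product of balls in the blocks. Thus, if $z$ and $L^Kz$ lie in $W$, so do the intermediate iterates.

Let $E_k$ be the span of the first $k$ basis vectors $e_1,\dots,e_k$, and $F_k$ the span of the remaining ones. At a gap $k\leqslant m$, the strong stable leaves in $W$ are the planes parallel to $E_k$. For a matrix $T$, let $\Delta_k(T)$ be its lower right minor of size $d-k$, with $\Delta_d=1$. For invertible $T$, we have $\Delta_k(T)\neq0$ if and only if $T^{-1}E_k$ is a graph over $E_k$.

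A \emph{link} from $Q$ to $Q'$ is a nonperiodic orbit in $W^u(Q)\cap W^s(Q')$ with two marked points. These are the \emph{origin} $a\in W^u_{\rm loc}(Q)$ and the \emph{end} $b=f^\ell(a)\in W^s_{\rm loc}(Q')$. Its \emph{transition} is $\fT=f^\ell$ near $a$, and its \emph{matrix} is $T=D\fT(a)$. A homoclinic link is a tangency exactly when $\Delta_m(T)=0$.

\begin{remark}[Independent perturbations]\label{r.indep}
Take finitely many links with different orbits. Shrink the charts so that these orbits visit them only along their tails. Then the maps $L$ and the transitions can be replaced independently by any nearby maps, on domains of fixed size. Indeed, first change the maps $L$ using bump functions. Then correct each transition in a small ball around a point of its link that lies outside the iterates of the charts.

In each step below, any given finite family of links not used in that step is kept \emph{in reserve}, with unchanged transitions. We only change $L$ by scaling or rotating its blocks. So tangencies and strong stable connections in reserve survive.
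\end{remark}

Consider a link $(a',b')$ ending at $Q$ and a different link $(a'',b'')$ starting at $Q$. For large $K$, the point $b'+L^{-K}a''$ is close to $b'$, and its image $L^Kb'+a''$ under $L^K$ is close to $a''$. Compose the transitions with affine maps close to the identity so that one orbit runs through $a'$, these two points, and $b''$. This is the \emph{concatenation} of the links. Its matrix is $T''L^KT'$, where $T'$ and $T''$ can be chosen freely near the original matrices. Longer strings are concatenated in the same way.

Similarly, a homoclinic link can be \emph{closed}. Put
\begin{equation}\label{e.close}
p_K=b+L^{-K}a,\qquad q_K=L^Kb+a,
\end{equation}
and replace $\fT$ by a nearby $\fT_K$ with $\fT_K(q_K)=p_K$. Then $p_K$ is periodic with derivative $T_KL^K$, where $T_K=D\fT_K(q_K)$ can be chosen freely near $T$.

If $L$ has a gap at $k$, the Cauchy--Binet formula gives
\begin{align}
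\Delta_k(T''L^KT')/\Delta_k(L)^K&=\Delta_k(T'')\Delta_k(T')+O(|\mu_k/\mu_{k+1}|^K),\label{e.CB}\\
c_k(T'):=\tr\Lambda^{d-k}(T'L^K)/\Delta_k(L)^K&=\Delta_k(T')+O(|\mu_k/\mu_{k+1}|^K).\label{e.coef}
\end{align}
The errors are uniform in the $C^1$ norm on bounded sets of matrices. The coefficient of $z^k$ in the characteristic polynomial of $T'L^K$ is $\pm\Delta_k(L)^Kc_k(T')$.

\section{Duplicating the homoclinic tangency}\label{s.double}

Much stronger multiplication results are known \cite[Theorem 1]{MT}. We need a version that respects the reserve, and that allows the tangency to be part of the connection.

\begin{lem}\label{l.double}
Let $P$ be linear, with a tangency link ending at $b$. After a perturbation, $P$ has a transverse homoclinic link, two tangency links with different orbits, and a homoclinic link (possibly one of these) ending at $b$.
\end{lem}

\begin{proof}
Write points as $(s,v)\in E_m\times F_m$, and $L=(L_s,L_u)$. After changing the $2$-jet of $\fT$ at $a$, the map $G_0(v)=\pi_v\fT(0,v)$ has a fold at $a$. Let $\eta\neq0$ be a linear form annihilating the image of $DG_0(a)$, and take $e\in F_m$ with $\eta(e)=1$. Choose the sign of $\eta$ so that $G_0+te$ has a regular zero $a_t$ for small $t>0$, depending continuously on $t$ and tending to $a$.

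\smallskip\noindent\emph{Step 1: a tangency together with a transverse link.}
For $t\in[0,t_0]$ let $\fT_t=\fT+te+y_t$, with $y_t\in E_m$ chosen so that $\fT_t(0,a_t)=b$. Fix a small closed ball $\Pi$ around $a$ in which $a$ is the only zero of $G_0$. Set
$$
H_t=\{z\in\Pi\cap F_m:\ L^K\fT_t(z)\in\Pi,\ \ \fT_tL^K\fT_t(z)\in E_m\}.
$$
For small $t_0$ and large $K$, both $z$ and $L^K\fT_t(z)$ are close to $a$, hence interior to $\Pi$. By the inclination lemma, $H_{t_0}\neq\emptyset$ for large $K$. By compactness there is a least $t_*\in[0,t_0]$ with $H_{t_*}\neq\emptyset$.

If $t_*>0$, the points of $H_{t_*}$ are tangencies, since transverse points would persist for smaller $t$. They coexist with the transverse link through $a_{t_*}$, which ends at $b$; we put this link in reserve. If $t_*=0$, the original tangency coexists with a second homoclinic orbit, which we make transverse. In both cases there are infinitely many transverse links.

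\smallskip\noindent\emph{Step 2: two tangencies.}
Use the notation above for the tangency given by Step 1, again made a fold. Consider graphs $\mathcal W=\{s=w(v)\}$ near $a$ and $\mathcal S=\{v=\psi(s)\}$ near $b$, with $w$ and $\psi$ small in the $C^3$ norm. For small $t$ and $y\in E_m$, the intersections of $(\fT+te+y)(\mathcal W)$ with $\mathcal S$ are the zeros of
$$
G(v)=\pi_v\fT(w(v),v)+te-\psi\big(\pi_s\fT(w(v),v)+y\big).
$$
Since folds are stable, there is a unique small $\vartheta=\vartheta(\mathcal W,\mathcal S)$ such that $0$ is a critical value of $G-\vartheta e$. It depends differentiably on $G$ and vanishes exactly at tangencies. As $t,y,w,\psi\to0$,
\begin{equation}\label{e.theta}
\vartheta=t+\xi(w(a))-\eta(\psi(b))+o(|t|+\|w\|+\|\psi\|),\qquad \xi=\eta\circ\pi_v\circ T|_{E_m}.
\end{equation}

Take a new transverse link with origin $a'$ and end $b'$. Iterating it gives disks $\mathcal W_j\subset W^u(P)$ and $\mathcal S_l\subset W^s(P)$ whose defining functions satisfy
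$$
\|w_j\|=O(\lambda^j),\quad w_j(a)=L_s^jb'+o(\lambda^j),\qquad
\|\psi_l\|=O(\gamma^{-l}),\quad \psi_l(b)=L_u^{-l}a'+o(\gamma^{-l}).
$$
Put $\alpha_j=\xi(L_s^jb')$ and $\beta_l=\eta(L_u^{-l}a')$. After a perturbation keeping the fold, $\xi,\eta,a',b'$ have nonzero components in the leading blocks. Then $\alpha_j\asymp\lambda^j$ and $\beta_l\asymp\gamma^{-l}$ along sets of integers with bounded gaps. So we can let $j,l\to\infty$ with $\alpha_j\asymp\beta_l\asymp\lambda^j$.

Multiply $L_s$ by $\varrho^{1/j}$, where $\varrho$ ranges in a fixed interval $[1/C,C]$ with $C$ large. This replaces $w_j$ by $\varrho w_j$ and does not affect the estimates on $\psi_l$.

If $\alpha_j\beta_l>0$, take $t=0$ and $y=0$. The original tangency persists. The function $\vartheta(\mathcal W_j,\mathcal S_l)=\varrho\alpha_j-\beta_l+o(\lambda^j)$ changes sign, so there is a second tangency for some $\varrho$.

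If $\alpha_j\beta_l<0$, choose $t$ and $y$, continuously in $\varrho$, so that the image of $\mathcal W_j$ is tangent to $E_m$ at $b$. Then $t=-\varrho\alpha_j+o(\lambda^j)$. Now $\vartheta(F_m,\mathcal S_l)=-\varrho\alpha_j-\beta_l+o(\lambda^j)$ changes sign, which gives a second tangency.

In both cases the two orbits have different itineraries, and one of them ends at $b$.
\end{proof}

A strong stable connection depends only on the ends of its links. So Lemma~\ref{l.double} provides a tangency that is not part of a given connection. Applying it again whenever a tangency is needed, we always keep one in reserve. Also, any two saddles related to $P$ are now joined by infinitely many transverse links.

\section{Homoclinic relations of single round saddles}\label{s.single}

Let $Q$ be a linear saddle of $u$-index $n$ and period $\pi$. Write
$$
\chi_j=\pi^{-1}\log|\mu_j|,\qquad \sigma_k=\chi_1+\dots+\chi_k,\qquad \tau=K\pi .
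$$
Close a homoclinic link of $Q$ as in \eqref{e.close}, with $T_K\to T$. The next lemma shows that the strong manifolds of $p_K$ are large if the minors of $T_K$ do not decay too fast.

\begin{lem}\label{l.size}
Let $c>0$ and $\delta\geqslant0$, and let $K\to\infty$.
\begin{enumerate}
\item Suppose that $k\leqslant m$, that $|\Delta_k(T_K)|\geqslant ce^{-\delta\tau}$, and that $3\delta<\min(-\chi_k,\chi_{k+1}-\chi_k)$. Then $p_K$ has a gap at $k$, and its first $k$ multipliers tend to $0$. Its $k$-dimensional strong stable manifold contains disks converging in the $C^1$ topology to any given compact disk of $(b+E_k)\cap W$.
\item Suppose that $|\Delta_m(T_K)|\geqslant ce^{-\delta\tau}$ and $3\delta<\chi_{m+1}$. Then $p_K$ has a gap at $m$, and its last $n$ multipliers tend to infinity. Its $n$-dimensional strong unstable manifold meets $W^s(Q)$ transversely.
\end{enumerate}
If (1) with $k=m$ and (2) both apply, then $p_K$ is a saddle related to $Q$.
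\end{lem}

\begin{proof}
For (1), take $\delta'>\delta$ satisfying the same strict inequalities and put $\rho=e^{-\delta'\tau}$. Consider a graph over $E_k$ centred at $p_K$, of radius $r'\leqslant\rho$ and slope at most $\rho$. Along it, $D\fT_K^{-1}=T_K^{-1}+O(\rho)$. The upper left $k\times k$ block of $T_K^{-1}$ has determinant $\Delta_k(T_K)/\det T_K$. So its least singular value is at least a constant times $e^{-\delta\tau}$, which is much larger than $\rho$.

Hence the preimage of the graph under $\fT_K$ contains a graph centred at $q_K$, of radius $\rho r'$ and slope at most $\rho^{-1}$. Applying $L^{-K}$ gives a graph centred at $p_K$, of radius at least $r'/\rho^2$ and slope at most $\rho^2$. We retain only its part in $W$.

The linear version of this computation shows that the inverse derivative of the return map sends the cone of slope $\rho$ around $E_k$ strictly into itself, and expands it by about $\rho^{-2}$ or more. This gives the statement on multipliers. It also shows that a small strong stable disk of $p_K$ is a graph of the kind above. Its backward iterates grow until they have radius $\rho$, and the next one has radius at least $1/\rho$ before truncation. This proves (1).

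Applying (1) to $f^{-1}$ gives strong unstable disks converging to any compact disk of $F_m\cap W$. These cross $E_m$ near $Q$, which proves (2). Likewise, for $k=m$ the disks in (1) cross $F_m$.
\end{proof}

\begin{lem}\label{l.real}
Let $Q$ be related to $P$. After a perturbation there is a linear saddle related to $P$, with real multipliers, whose exponents $\chi_j$ are arbitrarily close to those of $Q$.
\end{lem}

\begin{proof}
Close a homoclinic link of $Q$ with generic matrix $T$. Formula \eqref{e.coef} at the gaps shows that, block by block, the eigenvalues of $TL^K$ are asymptotic to those of $BL_B^K$. Here $L_B$ is the block of $L$, and $B$ is the corresponding Schur complement of $T$. A generic $2\times2$ matrix $B$ is not a similarity, so its product with a suitable rotation has real eigenvalues of different moduli. We obtain that rotation by changing the angle of $L_B$ by $O(1/K)$. Lemma~\ref{l.size} with $\delta=0$ gives the homoclinic relation.
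\end{proof}

\section{Degenerate links and strong connections}\label{s.conn}

Throughout this section, $Q$ is a linear saddle related to $P$ with real multipliers. It has a gap at every rank.

\begin{lem}\label{l.degenerate}
Let $\Sigma$ be a set of ranks, each of which is rotating or equal to $m$. If $m\in\Sigma$, assume that $P$ has a tangency. After a perturbation, $Q$ has a homoclinic link whose matrix $T$ satisfies:
\begin{enumerate}
\item $\Delta_k(T)=0$ if and only if $k\in\Sigma$;
\item $(\Delta_k)_{k\in\Sigma}$ is a submersion at $T$.
\end{enumerate}
This link can be made to have the same end as a given homoclinic link $\fX$ of $Q$.
\end{lem}

\begin{proof}
The set $\{\Delta_k=0\}$ is a polynomial image of an affine space, and it contains the matrix of the transposition $(k,k+1)$. Hence the matrices with $\Delta_j\neq0$ for all $j\neq k$ are dense in it. At such a matrix, the derivative of $\Delta_k$ with respect to the entry $(k+1,k+1)$ is $\Delta_{k+1}\neq0$. So, for $\Sigma=\{k\}$, it suffices to find a link with $\Delta_k=0$.

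For $k=m$, concatenate a transverse link from $Q$ to $P$, the tangency, and a transverse link from $P$ to $Q$. Vary the matrix of the tangency so that its minor $\Delta_m$ changes sign. By \eqref{e.CB}, the minor of the concatenation also changes sign for large $K$.

Let $k$ be rotating, and take a related linear saddle whose map $L'$ has the block $\varrho R_\alpha$ at the ranks $k,k+1$. Concatenate generic links from $Q$ to that saddle and back. By Cauchy--Binet,
$$
\Delta_k(T''L'^KT')/(\varrho\,\Delta_{k+1}(L'))^K=\langle\xi,R_{K\alpha}\zeta\rangle+o(1)
$$
for fixed nonzero vectors $\xi,\zeta\in\mathbb R^2$. Varying $\alpha$ by $O(1/K)$ produces a zero.

For general $\Sigma$, build one such link for each $k\in\Sigma$, keeping the earlier ones in reserve. Concatenate them, and finish with $\fX$, all of whose minors are first made nonzero. By \eqref{e.CB}, each normalised minor of the concatenation converges, in the $C^1$ topology, to the product of the corresponding minors of the factors. The products with $k\in\Sigma$ vanish and form a submersion, while the others do not vanish. The implicit function theorem concludes the proof.
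\end{proof}

A \emph{$k$-pair} of a linear saddle consists of two homoclinic links with different orbits whose ends satisfy $b_2-b_1\in E_k$. Any two homoclinic links with different orbits form an $m$-pair. A $k$-pair with $k<m$ is a strong stable connection of codimension $m-k$.

Conversely, such a connection at a linear saddle $S$ gives a $k$-pair after a perturbation. This is immediate unless one of its points is periodic or both lie on one orbit. In those cases $S$ has a homoclinic link ending in $E_k$. Take another homoclinic link with its end marked very close to $S$, and move the end of the first link onto the leaf of the second.

\begin{lem}\label{l.transfer}
Let $S$ be a linear saddle related to $Q$ with a gap at $k<m$. Let $\fX$ be a homoclinic link of $S$ ending at $b$, and let $D$ be a compact disk in $(b+E_k)\cap W$. After a perturbation, $Q$ has a homoclinic point whose $k$-dimensional strong stable leaf contains a disk $C^1$ close to $D$. If $\fX$ belongs to a $k$-pair, then $Q$ acquires a $k$-pair.
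\end{lem}

\begin{proof}
Concatenate a link from $Q$ to $S$, the link $\fX$, and a link from $S$ to $Q$ with $\Delta_k\neq0$. The strong stable leaf of $Q$ through the final end pulls back, under the last transition, to a graph over $E_k$ with bounded slope. Its preimages under the $K$th power of the linear map of $S$ converge to $b+E_k$ on compact subsets of $W$.

For the second assertion, take $D$ containing the end of the other link of the pair in its interior. Precede that link by a new link from $Q$ to $S$, and move its end onto the disk just found.
\end{proof}

\begin{lem}\label{l.steer}
If $Q$ has a $(k+1)$-pair and $k<m$ is a rotating rank, then $Q$ has a $k$-pair after a perturbation.
\end{lem}

\begin{proof}
Let $\beta$ be the $(k+1)$th coordinate of $b_2-b_1$. We may assume that $\beta\neq0$. Take a link $(a,b,\fT)$ given by Lemma~\ref{l.degenerate} for $\Sigma=\{k\}$. Let $T_\theta$ be its matrix with $\theta$ added to the entry $(k+1,k+1)$, where $|\theta|\leqslant\theta_0$ and $\theta_0$ is small. Then $\Delta_k(T_\theta)/\Delta_{k+1}(T_\theta)=\theta$.

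For large $j$ put $q_1=L^jb_1+a$. Modify $\fT$ to $\fT_\theta$, with $\fT_\theta(q_1)=b$ and $D\fT_\theta(q_1)=T_\theta$. Near $q_1$, the set $\fT_\theta^{-1}(b+E_{k+1})$ is a graph over $E_{k+1}$ with bounded slope. Let $q_2$ be its point such that $q_2-q_1$ has $E_{k+1}$-component $L^j(b_2-b_1)$. As $j\to\infty$, uniformly in $\theta$,
$$
L^{-j}(q_2-q_1)\to b_2-b_1,\qquad \mu_{k+1}^{-j}(q_2-q_1)\to\beta h_\theta,
$$
where $h_\theta$ is the vector of $e_{k+1}+F_{k+1}$ with $T_\theta h_\theta\in E_{k+1}$.

By the Schur complement formula, the $(k+1)$th coordinate of $T_\theta h_\theta$ is $\theta$. So the $(k+1)$th coordinate of $\fT_\theta(q_2)-b$ equals $\mu_{k+1}^j(\beta\theta+o(1))$, and it vanishes for some $\theta$. Move the ends of the pair to $L^{-j}q_1$ and $L^{-j}q_2$. The two orbits then reach $b$ and $\fT_\theta(q_2)\in b+E_k$.
\end{proof}

\begin{lem}\label{l.cycle}
If $Q$ has a $(k+1)$-pair, with $1\leqslant k<m$, and a cycle with a saddle $R$ of stable dimension $k$, then $Q$ has a $k$-pair after a perturbation.
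\end{lem}

\begin{proof}
Make $R$ linear, with map $L_R$, and put $\beta=|\mu_{k+1}(R)|>1$. Let $(a,b,\fT)$ be the link from $Q$ to $R$, and $(a',b',\fT')$ the link from $R$ to $Q$. We may assume that $\Delta_k(T)$, $\Delta_k(T')$, and the coordinate $(b_2-b_1)_{k+1}$ are nonzero. Let $B$ be the inverse of the lower right block of $T$ of size $d-k$, and put $v_l=L_R^{-l-1}a'-L_R^{-l}a'$. For generic $B$ and $a'$, we have $(Bv_l)_{k+1}\asymp\beta^{-l}$ along an infinite sequence of $l$.

For such $l$, choose an even $j$ with $\mu_{k+1}^j\asymp\beta^{-l}$, where $\mu_{k+1}=\mu_{k+1}(Q)$. After multiplying $\mu_{k+1}$ by $1+O(1/j)$, one of the two signs satisfies
\begin{equation}\label{e.match}
\pm\mu_{k+1}^{-j}(Bv_l)_{k+1}=(b_2-b_1)_{k+1}.
\end{equation}
Order $\{l,l+1\}$ as $l_1,l_2$ so that $L_R^{-l_2}a'-L_R^{-l_1}a'=\pm v_l$, with this sign.

Concatenate the first link of the pair with $\fT$ and $\fT'$, using $j$ returns near $Q$ and $l_1$ returns near $R$. This orbit passes through $q_1=L^jb_1+a$, through $\fT(q_1)=b+L_R^{-l_1}a'$, and through $b'$. Near $b$, the set
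$$
H=L_R^{-l_2}\,\fT'^{-1}(b'+E_k)
$$
is a graph over $E_k$, at $C^1$ distance $o(\beta^{-l})$ from the constant $L_R^{-l_2}a'$.

Let $\zeta=o(\beta^{-l})$ be the $E_k$-component of $L^j(b_2-b_1)$. By the inverse function theorem there is $w\in F_k$, with $w=\pm Bv_l+o(\beta^{-l})$, such that $q_2=q_1+\zeta+w$ satisfies $\fT(q_2)\in H$. By \eqref{e.match} and the gap at $k+1$, we have $L^{-j}(q_2-q_1)\to b_2-b_1$. So we can move the end of the second link to $L^{-j}q_2$. Its orbit then reaches $b'+E_k$.
\end{proof}

\section{Index variation}\label{s.index}

In this section $i$ is admissible, $\kappa=m-i$, and $P$ has a tangency. For a saddle related to $P$, put
$$
s=-(\chi_{\kappa+1}+\dots+\chi_m),\qquad u=\chi_{m+1}+\dots+\chi_{m+\nu}.
$$
Condition (J) says that $u>s$ for some such saddle.

\subsection{Weak saddles}

\begin{prop}\label{p.weak}
After a perturbation there is a linear saddle $Q$ related to $P$, with real multipliers, such that $3s<\chi_{m+1}$.
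\end{prop}

\begin{proof}
We start with one step of the construction.

\begin{claim}\label{c.step}
Let $Q$ be linear, related to $P$, and with real multipliers. Let $0<3\delta<\min(-\chi_m,\chi_{m+1})$. After a perturbation there is another such saddle whose exponents are arbitrarily close to $-(s-\delta)/i$ for $\kappa<j\leqslant m$, and to $(u-\delta)/\nu$ for $m<j\leqslant m+\nu$.
\end{claim}

To prove it, let $\Sigma=\{\kappa+1,\dots,m+\nu-1\}$. Put $\sigma'_k=\sigma_k$ for $k\notin\Sigma$ and $\sigma'_m=\sigma_m+\delta$, and interpolate linearly on $[\kappa,m]$ and on $[m,m+\nu]$. The sequence $\sigma'$ is convex, and strictly so at $\kappa$, $m$, and $m+\nu$. It is strictly larger than $\sigma$ on $\Sigma$. Lower the interpolated values slightly to make it strictly convex.

Take a link given by Lemma~\ref{l.degenerate} for $\Sigma$. By \eqref{e.coef} and the submersion property, there are matrices $T_K\to T$ with
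$$
c_k(T_K)=e^{-(\sigma'_k-\sigma_k)\tau}\qquad\text{for all }k\in\Sigma.
$$
For $k\notin\Sigma$ we have $c_k(T_K)\asymp1$. So, for every $k$, the coefficient of $z^k$ in the characteristic polynomial of $T_KL^K$ is $\asymp e^{(\sigma_d-\sigma'_k)\tau}$. By strict convexity and Rouch\'e's theorem, the $j$th root is $\asymp e^{(\sigma'_j-\sigma'_{j-1})\tau}$. The roots have different moduli, hence are real.

Finally, $\delta<\chi_{m+1}-\chi_m$, so \eqref{e.coef} gives $\Delta_m(T_K)\asymp e^{-\delta\tau}$. By Lemma~\ref{l.size}, $p_K$ is related to $Q$. This proves the claim.

\smallskip
By (J) and Lemma~\ref{l.real}, we can start from a saddle with real multipliers and $J:=u-s>0$. Apply the claim once with a small $\delta$. Up to arbitrarily small errors we then have $-\chi_m=s/i$ and $\chi_{m+1}=u/\nu$, while $u-s$ is still $J$.

As long as $4s\geqslant u/\nu$, both $s/i$ and $u/\nu$ exceed $J/(4i\nu)$. So the claim applies again with the fixed value $\delta=J/(20i\nu)$, and it decreases $s$ and $u$ by $\delta$. After a bounded number of steps we have $4s<u/\nu$. Taking the errors small gives $3s<\chi_{m+1}$.
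\end{proof}

\subsection{Periodic points with prescribed central multipliers}

\begin{prop}\label{p.neutral}
Let $Q$ be as in Proposition~\ref{p.weak}. Let $\fX$ be a homoclinic link of $Q$ ending at $b$, let $D$ be a compact disk in $(b+E_\kappa)\cap W$, and let $\omega\in\{1,2\}$. After a perturbation there is a periodic point $R$ such that:
\begin{enumerate}
\item its multipliers are $\kappa$ numbers of modulus less than $1$, the $i$ roots of $z^i=\omega$, and $n$ numbers of modulus greater than $2$;
\item its $\kappa$-dimensional manifold $W^{ss}(R)$ contains a disk $C^1$ close to $D$;
\item its $n$-dimensional manifold $W^{uu}(R)$ meets $W^s(Q)$ transversely.
\end{enumerate}
\end{prop}

\begin{proof}
Take a link ending at $b$ given by Lemma~\ref{l.degenerate} for $\Sigma=\{\kappa+1,\dots,m\}$. The set $\Sigma$ contains exactly one representative of each residue modulo $i$. Hence the characteristic polynomial of $T'L^K$ is divisible by $z^i-\omega$ if and only if, with appropriate signs,
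\begin{equation}\label{e.div}
c_k(T')=\sum_{l\neq0}\pm\,\omega^l\,e^{(\sigma_k-\sigma_{k+li})\tau}\,c_{k+li}(T')\qquad\text{for all }k\in\Sigma.
\end{equation}
The sum is over those $l$ with $0\leqslant k+li\leqslant d$.

We have $\sigma_\kappa=\sigma_m+s$, and $\sigma_j\geqslant\sigma_m+\chi_{m+1}>\sigma_\kappa$ for $j>m$. Therefore
$$
\sigma_k<\sigma_\kappa<\sigma_j\qquad\text{for }k\in\Sigma\text{ and }j\notin\Sigma\cup\{\kappa\}.
$$
So the right-hand sides of \eqref{e.div} tend to zero in the $C^1$ topology, and there are solutions $T_K\to T$.

For $k=m$ the dominant term is the one with $l=-1$, and $c_\kappa(T_K)\to\Delta_\kappa(T)\neq0$. Hence $c_m(T_K)\asymp e^{-s\tau}$. Since $s<\chi_{m+1}$, formula \eqref{e.coef} gives $\Delta_m(T_K)\asymp e^{-s\tau}$.

Now take $R=p_K$. Apply Lemma~\ref{l.size}(1) with $k=\kappa$ and $\delta=0$, and Lemma~\ref{l.size}(2) with $\delta=s$. The $\kappa$ smallest multipliers tend to $0$ and the $n$ largest tend to infinity. The remaining ones must be the roots of $z^i=\omega$.
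\end{proof}

\section{Creation of the blender}\label{s.creation}

\begin{prop}\label{p.blender}
Let $Q$ be a linear saddle of $u$-index $n$ with real multipliers. Let $R$ be a periodic point satisfying Proposition~\ref{p.neutral}(1) with $\omega=1$. Suppose that $W^{uu}(R)$ meets $W^s(Q)$ and that $W^u(Q)$ meets $W^{ss}(R)$. After a $C^r$ perturbation, $Q$ is related to a $cs$-blender of central dimension $i$.
\end{prop}

The blender will consist of orbits that follow this cycle and spend a long time near $R$. There we introduce a slow drift in the central direction, so that different passage times give different central translations.

\subsection{Local and transition maps}

We use the following theorem of Takens \cite{Tak}. Suppose that no monomial of degree at least two in the hyperbolic multipliers of a fixed point of a $C^\infty$ diffeomorphism has modulus $1$, or has the same modulus as one of these multipliers. Then, for every finite $r'$, there is a $C^{r'}$ chart in which the map reads
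$$
F(u,x,v)=\big(A^s(x)u,\ \varphi(x),\ A^u(x)v\big),
$$
where $u$, $x$, and $v$ are the stable, central, and unstable variables.

We arrange this condition at $R$ by perturbing its hyperbolic multipliers, and then use Lemma~\ref{l.restore}. We work in class $C^{r'}$, with $r'\geqslant2$ as large as needed. Since the conclusion is open, we can smooth at the end, restoring the reserve by Lemma~\ref{l.restore}.

Choose norms with $\|A^s(x)\|,\|A^u(x)^{-1}\|\leqslant\varrho<1$, and such that $U=D\varphi(0)$ is an isometry. We have $U^i=\mathrm{Id}$, and $U$ fixes a unit vector $e$. For a large multiple $N$ of $2i$, we will replace $\varphi$ by $\varphi+\varepsilon e$ with $\varepsilon=N^{-3}$, keeping the transitions. If $k(|x|+k\varepsilon)$ is small, induction on $k$ shows that the new map satisfies
\begin{equation}\label{e.drift}
\begin{aligned}
\varphi^k(x)&=U^kx+k\varepsilon e+O\big(k(|x|+k\varepsilon)^2\big),\\
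D\varphi^k(x)&=U^k+O\big(k(|x|+k\varepsilon)\big).
\end{aligned}
\end{equation}

The link $\fT_1$ from $R$ to $Q$ starts at a point $(0,0,v^-)$, and the link $\fT_2$ from $Q$ to $R$ ends at a point $(u^+,0,0)$. Make the minors $\Delta_\kappa$ and $\Delta_m$ of both links nonzero. Concatenate them, with $K$ returns near $Q$, and write the resulting transition $\mathfrak S$ in cross form:
$$
\mathfrak S(u,x,v)=(\bar u,\bar x,\bar v)\iff(\bar u,\bar x,v)=\Psi(u,x,\bar v),\qquad\Psi(0)=(u^+,0,v^-).
$$
Each $\fT_j$ has a cross form because $\Delta_m\neq0$, and the cross form of $L^K$ is exponentially small. Composing them by the contraction principle gives the following for all large $K$.
\begin{itemize}
\item The map $\Psi$ is defined on a neighbourhood of $0$, where it is $C$-Lipschitz. The neighbourhood and $C$ do not depend on $K$.
\item On this neighbourhood, $\|\partial(\bar u,\bar x)/\partial(u,x)\|<1/10$.
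\item The manifold $W^u(Q)$ contains a $C$-Lipschitz graph $(u,x)=H(v)$ of fixed size, with $H(0)\to(u^+,0)$ as $K\to\infty$.
\end{itemize}

The matrix $A=\partial\bar x/\partial x\,(0)$ has determinant $\Delta_\kappa(D\mathfrak S)/\Delta_m(D\mathfrak S)$, which is nonzero by \eqref{e.CB}. After perturbing $D\fT_2$, the vectors $e,Ae,\dots,A^{i-1}e$ form a basis. We fix $K$, subject to one further largeness condition given in Section~\ref{ss.related}, and let $N\to\infty$.

\subsection{The blender}

Rescale all the coordinates near $R$ by the factor $N^2$, and let $\mathbb B=\{|u|,|x|,|v|\leqslant50\}$ in the new coordinates. For each multiple $k$ of $i$ in $[N,2N]$, consider the branch
$$
G_k=F^k\circ\mathfrak S\circ F^N .
$$
In the cross forms of $F^N$ and $F^k$, the hyperbolic components and their derivatives are exponentially small in $N$. By \eqref{e.drift}, the rescaled central components are $x+e+o(1)$ and $x+(k/N)e+o(1)$. Hence $G_k$ has a cross form $\Phi_k$ on a neighbourhood of $\mathbb B$, and
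\begin{equation}\label{e.model}
\Phi_k(u,x,\bar v)=\big(0,\,h_{k/N}(x),\,0\big)+o(1),\qquad h_t(x)=A(x+e)+te,
\end{equation}
in the $C^1$ norm and uniformly in $k$.

For fixed large $N$ there are finitely many branches. So \eqref{e.model} remains true, with an equally small error, for all $C^1$ nearby diffeomorphisms. Everything in this subsection uses only \eqref{e.model}, and therefore applies to them too.

Each $\Phi_k$ is a contraction of $\mathbb B$ into its interior. So each bi-infinite sequence of branches is followed by exactly one orbit through $\mathbb B$, and these orbits form a transitive hyperbolic set $\Gamma$ of $u$-index $n$. An orbit that remains close to $\Gamma$ also follows a sequence of branches. Thus $\Gamma$ is locally maximal.

\begin{claim}\label{c.disk}
Let $D$ be a graph $(x,v)=(x_D(u),v_D(u))$ over $\{|u|\leqslant1\}$, with slope at most $1$ and $|v_D|\leqslant1$. Suppose that $y=h_{k/N}^{-1}(x_D(0))$ satisfies $|y|\leqslant49$. Then $G_k^{-1}(D)$ contains a graph over $\{|u|\leqslant2\}$ whose $C^1$ distance from $\{x=y,\ v=0\}$ tends to zero as $N\to\infty$, uniformly in $D$ and $k$.
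\end{claim}

\begin{proof}
Substitute $\bar v=v_D(\bar u)$ and $\bar x=x_D(\bar u)$ in the cross form. By \eqref{e.model}, we obtain a $C^1$ small perturbation of the triangular system
$$
\bar u=0,\qquad h_{k/N}(x)=x_D(\bar u),\qquad v=0,
$$
with parameter $u$. Since $A$ is a fixed invertible matrix, the implicit function theorem applies uniformly.
\end{proof}

The linear version of this computation shows that the cone of slope $1$ around the $u$-axis is strictly backward invariant. So $\Gamma$ has a dominated splitting $E^{ss}\oplus E^c\oplus E^u$ with $\dim E^c=i$.

Let $x_*$ be the fixed point of $h_{3/2}$. We have
$$
h_{t_0}\circ\dots\circ h_{t_{i-1}}(x_*)=x_*+\sum_{j=0}^{i-1}\big(t_j-\tfrac32\big)A^je .
$$
As the $t_j$ range over $[1,2]$, these points cover an open ball $B$ centred at $x_*$. Let $\mathscr D$ be the family of graphs over $\{|u|\leqslant1\}$ with slope less than $1$, $x\in B$, and $|v|<1$.

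Given $D\in\mathscr D$, choose $t_0,\dots,t_{i-1}$ representing $x_D(0)$, and approximate them by allowed values $k/N$. Applying Claim~\ref{c.disk} $i$ times, we find that the preimage of $D$ under the corresponding composition of branches contains a graph close to $\{x=x_*,\ v=0\}$. In particular, it contains a member of $\mathscr D$.

Repeating this gives nested compact subsets of $D$. A point of their intersection follows the branches for all negative times, so it lies in $W^u(\Gamma)$. Thus every disk of $\mathscr D$ meets $W^u(\Gamma)$, and does so robustly.

Let $Q^*$ be the fixed point of $G_{3N/2}$ in $\mathbb B$. It is close to $(0,x_*,0)$. Iterating a local strong stable disk backward, we see that $W^{ss}(Q^*)$ contains a graph over $\{|u|\leqslant2\}$ close to $\{x=x_*,\ v=0\}$. This disk is in the superposition region. Therefore $\Gamma$ is a $cs$-blender of central dimension $i$.

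\subsection{The homoclinic relation}\label{ss.related}

We return to the unscaled coordinates. The disk $H\subset W^u(Q)$ is far from $\Gamma$ on the scale $N^{-2}$. We bring it to $\Gamma$ through passages near $R$ of increasing lengths
$$
k_j=\min(k_*+j,\,5N/2),\qquad j\geqslant0 .
$$
Fix a small $r_0>0$. Let $\mathscr K$ be the compact convex set of sequences $(u_j,x_j,v'_j)_{j\geqslant0}$ with
$$
|u_j-u^+|\leqslant r_0,\qquad |x_j|\leqslant100\,k_j^{-2},\qquad |v'_j-v^-|\leqslant r_0 .
$$
For such a sequence, define $(u'_j,x'_j,v_j)$ by $F^{k_j}(u_j,x_j,v_j)=(u'_j,x'_j,v'_j)$. Note that $k_j\varepsilon\leqslant27k_j^{-2}$. So, if $k_*$ is large, \eqref{e.drift} gives
$$
|x'_j|\leqslant130\,k_j^{-2},\qquad |u'_j|,\ |v_j|=O(\varrho^{k_j}).
$$
Now define a new sequence by
$$
(\tilde u_0,\tilde x_0)=H(v_0),\qquad(\tilde u_{j+1},\tilde x_{j+1},\tilde v'_j)=\Psi(u'_j,x'_j,v_{j+1}).
$$
Then $|\tilde x_{j+1}|\leqslant13k_j^{-2}+O(\varrho^{k_j})\leqslant100k_{j+1}^{-2}$, provided that $k_*$ is large. The bounds on $\tilde u_{j+1}$ and $\tilde v'_j$ follow from the Lipschitz estimate on $\Psi$.

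All the constants here are independent of $K$ and $N$. So we choose $k_*$ first, and then $K$ so large that $|H(0)-(u^+,0)|\leqslant k_*^{-2}$. This gives the bounds for $(\tilde u_0,\tilde x_0)$. We have thus defined a continuous self-map of $\mathscr K$.

By the Schauder--Tychonoff theorem this map has a fixed point, which is an orbit in $W^u(Q)$. Eventually $k_j=5N/2$. After $3N/2$ returns of each such passage, the central coordinate is at most $130(5N/2)^{-2}<50N^{-2}$, and the other two coordinates are exponentially small. So the orbit eventually follows $G_{3N/2}$ in $\mathbb B$ forever, and it lies in $W^s(Q^*)$.

For the opposite intersection, use sequences indexed by $j\leqslant0$, with $k_j=5N/2$ throughout. Determine $\tilde v'_0$ from the cross form of $\fT_1$, requiring that the image lie in $W^s_{\rm loc}(Q)$. The same estimates give an orbit in $W^u(Q^*)\cap W^s(Q)$.

A last perturbation makes both intersections transverse. This proves Proposition~\ref{p.blender}.\qed

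\section{Proofs of the theorems}\label{s.proofs}

\subsection{Proof of Theorem~\ref{t.B}}

Admissibility is an open condition. So it suffices to start with a diffeomorphism having a tangency of $P$ and one of the four properties, and to obtain the next property by a perturbation that retains a tangency. By Lemmas~\ref{l.restore} and~\ref{l.double}, we may assume that it is smooth, that the saddles involved are linear, and that a tangency is always in reserve. Put $\kappa=m-i$.

\smallskip\noindent\emph{(a) $\Rightarrow$ (b).}
Keeping the connection in reserve, construct the saddle $Q$ of Proposition~\ref{p.weak}. By Lemma~\ref{l.transfer}, $Q$ acquires a $\kappa$-pair, with ends $b_1$ and $b_2$. Apply Proposition~\ref{p.neutral} with $\omega=1$ to the first link and to a disk $D$ containing $b_2$ in its interior. Keep the second link in reserve, and then move its end onto the nearby disk of $W^{ss}(R)$. Now Proposition~\ref{p.blender} gives a blender related to $Q$, and hence to $P$.

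\smallskip\noindent\emph{(b) $\Rightarrow$ (c).}
Let $\Gamma$ be the blender, with saddle $Q^*$, and construct $Q$ as in Proposition~\ref{p.weak}. The strong stable leaf through a homoclinic point of $Q^*$ sufficiently close to $Q^*$ contains a disk in the superposition region. By Lemma~\ref{l.transfer}, the same holds for a homoclinic point of $Q$. After iterating forward, this disk lies in the chart of $Q$.

Apply Proposition~\ref{p.neutral} to this disk with $\omega=2$. The point $R$ is a saddle of $u$-index $n+i$. Its stable manifold contains a disk in the superposition region, so it meets $W^u(\Gamma)$ robustly. Its unstable manifold meets $W^s(Q)$ transversely, and hence also $W^s(P)$, by the inclination lemma. Therefore $R$ has a $C^1$ robust cycle with any basic set containing $\Gamma$ and $P$.

\smallskip\noindent\emph{(c) $\Rightarrow$ (d).}
The invariant manifolds of $P$ are dense in those of the basic set. The two heteroclinic orbits of the cycle are nonrecurrent and differ from the tangency. Perturbations near one point of each give a cycle involving $P$.

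\smallskip\noindent\emph{(d) $\Rightarrow$ (a).}
Take a saddle $Q$ with real multipliers related to $P$ (Lemma~\ref{l.real}). Concatenating with transverse links, we turn the cycle of $P$ into a cycle of $Q$, and put it in reserve. The ranks $m-1,\dots,\kappa+1$ are rotating. Starting from an $m$-pair, Lemma~\ref{l.steer} therefore gives a $(\kappa+1)$-pair. Then Lemma~\ref{l.cycle} gives a $\kappa$-pair.

\smallskip
Finally, if $\kappa$ is also rotating, Lemma~\ref{l.steer} alone gives a $\kappa$-pair. So (a) holds after a perturbation.\qed

\subsection{Proof of Theorem~\ref{t.A}}

Increase $\lambda$ slightly, so that all the inequalities defining $I^\pm$ hold strictly. By Lemma~\ref{l.restore}, we can keep the tangency and the connection. The rank $m-1$ is rotating if $m_s=2$, and the rank $m+1$ is rotating if $n_u=2$. So each $i\in I^+$ is admissible with $\nu=n_u$. Likewise, each $j\in I^-$ is admissible for $f^{-1}$.

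At most one of the relations $m_s\in I^+$ and $n_u\in I^-$ holds. If one does, we treat it first, using (a) or (b) in Theorem~\ref{t.B}, for $f$ or for $f^{-1}$. The only other possible elements are $i=1$ when $m_s=2$, and $j=1$ when $n_u=2$. The last assertion of Theorem~\ref{t.B} applies to them.

Each application retains a tangency, and properties (b) and (c) are open. So all the blenders and cycles are obtained simultaneously.\qed

\subsection{Proof of Theorem~\ref{t.C}}

The only invariant probability measure on $\Theta$ is supported on the orbit of $P$. So $E^{ss}$ is uniformly contracted and $E^{uu}$ is uniformly expanded. If $i\leqslant m_s$ and $\lambda^i\gamma^{n_u}<1$, the $(i+n_u)$-dimensional volumes in $E^c$ are also uniformly contracted.

These properties and the splitting persist on the maximal invariant set in a small neighbourhood $U$ of $\Theta$, for all $C^1$ nearby maps. In the first two cases of the theorem, no ergodic measure in $U$ can then have $n+i$ positive exponents. Hence there is no hyperbolic set of that index.

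In the third case, let $\Upsilon\subset U$ have $u$-index $n+m_s$. Its stable manifolds are strong stable manifolds. If $m=m_s$ they are points, and no cycle is possible. Otherwise we use the Main Theorem of \cite{BC} and its corollary on persistence. They state that a compact partially hyperbolic set which meets each of its strong stable leaves only once lies in a locally invariant submanifold $S$ tangent to the complementary bundle. Moreover, for $U$ small and $g$ close to $f$ in the $C^1$ topology, the maximal invariant set of $g$ in $U$ lies in a submanifold $S_g$ that is $C^1$ close to $S$.

Suppose that an orbit contained in $U$ lies in the stable manifold of a point $z\in\Upsilon$. Its late iterates and those of $z$ lie both in $S_g$ and in a common local strong stable manifold. That manifold is transverse to $S_g$ and of complementary dimension, so the iterates coincide. Thus the orbit is contained in $\Upsilon$, and it cannot be a heteroclinic orbit of a cycle.\qed

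\begin{thebibliography}{99}

\bibitem{BDKLP} P. G. Barrientos, L. J. D\'iaz, Y. Ki, C. Lizana, and S. A. P\'erez, \emph{Robust heterodimensional cycles of co-index two via split blending machines}, arXiv:2511.12412.

\bibitem{BDP} P. G. Barrientos, L. J. D\'iaz, and S. A. P\'erez, \emph{Homoclinic tangencies leading to robust heterodimensional cycles}, arXiv:2112.05205.

\bibitem{BKR} P. G. Barrientos, Y. Ki, and A. Raibekas, \emph{Symbolic blender-horseshoes and applications}, Nonlinearity 27 (2014).

\bibitem{BB} J. Bochi and C. Bonatti, \emph{Perturbation of the Lyapunov spectra of periodic orbits}, Proc. Lond. Math. Soc. 105 (2012).

\bibitem{Bon} C. Bonatti, \emph{Towards a global view of dynamical systems, for the $C^1$-topology}, Ergodic Theory Dynam. Systems 31 (2011).

\bibitem{BC} C. Bonatti and S. Crovisier, \emph{Center manifolds for partially hyperbolic sets without strong unstable connections}, J. Inst. Math. Jussieu 15 (2016); arXiv:1401.2452.

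\bibitem{BCDG} C. Bonatti, S. Crovisier, L. J. D\'iaz, and N. Gourmelon, \emph{Internal perturbations of homoclinic classes: non-domination, cycles, and self-replication}, Ergodic Theory Dynam. Systems 33 (2013).

\bibitem{BD96} C. Bonatti and L. J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996).

\bibitem{BD08} C. Bonatti and L. J. D\'iaz, \emph{Robust heterodimensional cycles and $C^1$-generic dynamics}, J. Inst. Math. Jussieu 7 (2008).

\bibitem{BV} C. Bonatti and M. Viana, \emph{Lyapunov exponents with multiplicity 1 for deterministic products of matrices}, Ergodic Theory Dynam. Systems 24 (2004).

\bibitem{GST} S. V. Gonchenko, L. P. Shilnikov, and D. V. Turaev, \emph{On dynamical properties of multidimensional diffeomorphisms from Newhouse regions: I}, Nonlinearity 21 (2008).

\bibitem{Gou} N. Gourmelon, \emph{Steps towards a classification of $C^r$-generic dynamics close to homoclinic points}, arXiv:1410.1758.

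\bibitem{LLST} D. Li, X. Li, K. Shinohara, and D. Turaev, \emph{Robust heterodimensional dynamics in two-parameter unfoldings of homoclinic tangencies}, arXiv:2203.14075.

\bibitem{LT20} D. Li and D. Turaev, \emph{Persistent heterodimensional cycles in periodic perturbations of Lorenz-like attractors}, Nonlinearity 33 (2020); arXiv:1712.02674.

\bibitem{LT24} D. Li and D. Turaev, \emph{Persistence of heterodimensional cycles}, Invent. Math. 236 (2024).

\bibitem{MT} D. Mints and D. Turaev, \emph{High order tangencies, paratangencies, and universal dynamics}, arXiv:2611.29561.

\bibitem{NP} M. Nassiri and E. R. Pujals, \emph{Robust transitivity in Hamiltonian dynamics}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem{Pal} J. Palis, \emph{A global view of dynamics and a conjecture on the denseness of finitude of attractors}, Ast\'erisque 261 (2000).

\bibitem{Ste} S. Sternberg, \emph{On the structure of local homeomorphisms of Euclidean $n$-space, II}, Amer. J. Math. 80 (1958).

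\bibitem{Tak} F. Takens, \emph{Partially hyperbolic fixed points}, Topology 10 (1971).

\bibitem{Tur} D. Turaev, \emph{On dimension of non-local bifurcational problems}, Internat. J. Bifur. Chaos 6 (1996).

\end{thebibliography}

\end{document}
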